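# How many equations define a tropical variety, and of what degree?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tropical variety of an ideal in $n$ variables is cut out by $n+1$ elements of the ideal, each of degree at most $(n+2)D$ in every variable. Here $D=d^n$ for an ideal generated in degree $d$, and $D$ is the degree of the variety for a prime ideal. For prime ideals this is optimal up to the factor $n+2$. The previous general degree bound was doubly exponential, even with no limit on the number of equations.

We also prove a tropical Eisenbud–Evans theorem: for valuations with values in $\mathbb Q$, $n$ equations always suffice. The number $n$ is needed for some irreducible curves and surfaces. The published bound of codimension plus one, due to Hept and Theobald, fails for every dimension and codimension that are both at least two.

## 1. Introduction

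Let $K$ be a field with a valuation $\operatorname{val}:K^*\to\mathbb R$, possibly trivial. A *term* is an expression $ax^\alpha$ with $a\in K^*$ and $\alpha\in\mathbb Z^n$. Its *weight* at $w\in\mathbb R^n$ is $\operatorname{val}a+\alpha\cdot w$. For a Laurent polynomial $f$, let $v_w(f)$ be the least weight of a term of $f$. Let $T(f)$ be the set of $w$ at which this weight is attained at least twice, with $T(0)=\mathbb R^n$.

The tropical variety of an ideal $I\subset K[x_1,\dots,x_n]$ is $T(I)=\bigcap_{f\in I}T(f)$. Elements $g_1,\dots,g_s\in I$ *cut out* $T(I)$ if $\bigcap_j T(g_j)=T(I)$. Together with any generators of $I$, they then form a *tropical basis*. We write $\tau(I)$ for the least possible $s$.

### Previous results

Bogart, Jensen, Speyer, Sturmfels and Thomas [BJSST] constructed finite tropical bases for constant coefficients. They showed that a linear ideal may require exponentially many linear forms.

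*Number.* Hept and Theobald [HT, Theorem 1.1] stated that $\tau(I)\le\operatorname{codim}I+1$ for prime $I$. They presented this as an analogue of the Eisenbud–Evans theorem that $n$ equations define any algebraic set in $n$-space [EE]. They left open the tradeoff between the number of equations and their degrees.

*Degree.* Alessandrini and Nesci [AN] bounded the degree of a tropical basis of a saturated homogeneous ideal by the Gotzmann number of its Hilbert polynomial. For rational curves this is already quadratic in the degree of the curve. Joswig and Schröter [JS] gave a bound in terms of the degrees of generators, doubly exponential in the dimension. They asked whether a tropical basis can be obtained without computing a Gröbner basis.

Maclagan [M, Remark 2.9] summarizes the situation by saying that one can bound either the size or the degrees.

### New results

Our first theorem bounds both at once.

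**Theorem A.** *Let $I\subset K[x_1,\dots,x_n]$ be an ideal. Suppose that either*

1. *$I$ is generated by polynomials of degree at most $d$, where $d\ge1$, and $D=d^n$; or*
2. *$I$ is prime and $D$ is the degree of its variety.*

*Then $T(I)$ is cut out by $n+1$ elements of $I$ of degree at most $(n+2)D$ in each variable. If the valuation is trivial, $n$ such elements suffice.*

In case 2, degree $D$ in a single variable can be necessary, however many equations are allowed (Proposition 3.2). For linear ideals, the theorem replaces exponentially many linear forms by $n+1$ polynomials of total degree $O(n^2)$. The proof also answers the question of Joswig and Schröter (Corollary 3.3).

**Theorem B.**

1. *If $\operatorname{val}K^*\subset\mathbb Q$, then $\tau(I)\le n$ for every ideal $I$.*
2. *If the valuation is trivial, $I$ is prime and $T(I)$ contains a nonzero point, then $\tau(I)\le n-1$.*

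Part 1 covers trivial valuations, $p$-adic valuations and Puiseux series. The next theorem shows that it is sharp.

**Theorem C.** *Let the valuation be nontrivial and let $2\le c\le n$. Each of the following holds for some prime ideal $I\subset K[x_1,\dots,x_n]$ of codimension $c$:*

1. *$\tau(I)\ge n+1-\lceil n/c\rceil$;*
2. *$\tau(I)\ge n$, provided $n-c\le2$;*
3. *$\tau(I)\ge c+2$, provided $n-c\ge2$.*

**In particular, Theorem 1.1 of [HT] is false.** Already in codimension two, $\tau(I)$ is unbounded.

The gap is in [HT, Proposition 3.8] (arXiv numbering), which is deduced there from [BG] and pure-dimensionality. Away from $T(I)$, the $c+1$ hypersurfaces obtained from projections can still meet in dimension $\dim I-1$. Pure-dimensionality lets one recognize these extra pieces, but does not remove them from the intersection. Adding more generic projections gives $\tau(I)\le n+1$, so the new content of Theorem A is the degree bound.

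Theorems B and C also settle a tropical form of the set-theoretic complete intersection problem for curves. With the trivial valuation, $n-1$ equations cut out the tropicalization of any irreducible curve in the $n$-dimensional torus. With a nontrivial valuation this fails for every $n\ge3$.

### Conventions

Fix an algebraically closed valued extension $L$ of $K$ with value group $\mathbb R$. The residue fields are $\kappa$ and $\kappa_L$. By the fundamental theorem of tropical geometry [MS, §3.2],
$$T(I)=\{\operatorname{val}z: z\in(L^*)^n \text{ is a zero of } I\}.$$
We write $\sigma^\circ$ for the relative interior of a convex set $\sigma$. We assume throughout that $n\ge1$ and $I\ne0$.

## 2. Equations from the Chow form

Let $X\subset\mathbb P^N$ be an integral $K$-variety of codimension $c\ge1$ and degree $D$. Its *Chow form* $\mathrm{Ch}(A)$ is a nonzero polynomial over $K$ in the entries of a $c\times(N+1)$ matrix $A$. We use two classical properties (see [DS]):

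- It is a form of degree $D$ in the maximal minors of $A$. So it has degree $D$ in each row and at most $D$ in each column.
- For $A$ over $L$, it vanishes exactly when $A$ has rank less than $c$ or the row space of $A$ meets $X$.

The equations below are a variant of the Chow equations of [DS, Ko]. For the relation between Chow polytopes and tropical varieties, see [F, Ka].

**Lemma 2.1.** *Let $0\neq\mathfrak p\subset K[x_1,\dots,x_n,y_1,\dots,y_r]$ be a prime ideal of degree $D$, where $r\ge0$. Put $I=\{F(x,0):F\in\mathfrak p\}$. There is a finite set $\mathcal G\subset I$, with elements of degree at most $D$ in each variable, such that*
$$\min_{G\in\mathcal G}\operatorname{val}G(z)=\min_{G\in\mathcal G}v_w(G)\tag{$*$}$$
*for every $w\notin T(I)$ and every $z\in(L^*)^n$ with $\operatorname{val}z=w$.*

*Proof.* Let $X\subset\mathbb P^{n+r}$ be the projective closure of $V(\mathfrak p)$, with codimension $c$ and Chow form $\mathrm{Ch}$. Columns are indexed by $x_0,\dots,x_n,y_1,\dots,y_r$. Let $\mathrm{Ch}^\circ$ be the sum of the terms of $\mathrm{Ch}$ of lowest total degree in the $y$-columns. Write $A\langle x\rangle$ for the matrix obtained from $A$ by multiplying the $x_j$-column by $x_j$, for $1\le j\le n$.

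Let $S$ be the matrix whose first row is $p=(1,\dots,1,0,\dots,0)$, with zeros in the $y$-columns, and whose other entries are independent variables. Define $\mathcal G$ to be the set of nonzero coefficients of $\mathrm{Ch}^\circ(S\langle x\rangle)$ with respect to these variables. They have degree at most $D$ in each $x_j$.

*Membership in $I$.* Replace the first row of $S\langle x\rangle$ by $(1,x,y)$ and apply $\mathrm{Ch}$. Every coefficient $\hat G(x,y)$ of the result vanishes on $V(\mathfrak p)$, and so lies in $\mathfrak p$. The polynomials $\hat G(x,0)\in I$ are the coefficients of $\mathrm{Ch}(S\langle x\rangle)$. Grading by the variables in the $y$-columns shows that they include $\mathcal G$.

*Proof of $(*)$.* Fix $w$ and $z$. For a matrix $A$ of variables, let $b$ be the least valuation of a coefficient of $\mathrm{Ch}^\circ(A\langle z\rangle)$. Every $G\in\mathcal G$ is a sum of terms of weight at least $b$, so
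$$b\le v_w(G)\le\operatorname{val}G(z).$$
It suffices to find $G$ with $\operatorname{val}G(z)=b$.

Choose $\varepsilon\in L^*$ of large valuation. Let $X'$ be the image of $X(L)$ under division of each $x_j$ by $z_j$ and each $y_i$ by $\varepsilon$. Its Chow form is obtained from $\mathrm{Ch}(A\langle z\rangle)$ by multiplying the $y$-columns by $\varepsilon$. Scale it to a polynomial $C$ with integral coefficients and nonzero reduction $\bar C$. Since $\operatorname{val}\varepsilon$ is large, $\bar C$ is the reduction of $\mathrm{Ch}^\circ(A\langle z\rangle)/\beta$ for some $\beta$ of valuation $b$. So we must show that $\bar C(S)\ne0$.

Let $Y\subset\mathbb P^{n+r}(\kappa_L)$ be defined by the reductions of all integral forms vanishing on $X'$. Reduction preserves the dimension of a linear space of forms, hence the Hilbert function. Thus $Y$ has codimension $c$.

Since $w\notin T(I)$, there is $F\in\mathfrak p$ such that $F(x,0)$ has a unique term of least weight at $w$. For $\operatorname{val}\varepsilon$ large, a scalar multiple of $F(z_1x_1,\dots,z_nx_n,\varepsilon y)$ reduces to a monomial in $x$. Hence $p\notin Y$. By projecting from $p$, we find a matrix $\bar A$ over $\kappa_L$ of rank $c$, with first row $p$, whose row space misses $Y$.

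Suppose that $\bar C(\bar A)=0$. Choose $\bar B$ with $\bar C(\bar B)\ne0$, and integral lifts $A$ and $B$. The polynomial $t\mapsto C(A+t(B-A))$ has nonzero reduction vanishing at $0$, so it has a root of positive valuation. Thus some lift of $\bar A$ has a row space meeting $X'$.

Write a common point as an integral combination of the rows, with at least one unit coefficient. Its reduction is a point of $Y$ in the row space of $\bar A$, a contradiction. So $\bar C(\bar A)\neq0$, and therefore $\bar C(S)\ne0$. ∎

## 3. Reducing to $n+1$ equations

We need the following theorem of Hochster, Danilov and Stanley [BH, Theorem 6.3.5 and Corollary 4.4.6]. Let $R$ be a positively graded normal affine monoid algebra of dimension $k+1$ over a field. Let $\omega$ be the span of the monomials in the relative interior of its cone. Then $R$ and $\omega$ are Cohen–Macaulay of dimension $k+1$, and their Hilbert series satisfy
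$$H_\omega(t)=(-1)^{k+1}H_R(1/t).$$

It follows that if elements $\bar G\in R_1$ generate an ideal of finite colength, then
$$\omega_{k+2}=\sum\bar G\,\omega_{k+1}.\tag{1}$$
To see this, extend the field so that $k+1$ linear combinations $\theta$ of the $\bar G$ form a system of parameters. If the polynomial $h(t)$ is the Hilbert series of $R/\theta R$, then that of $\omega/\theta\omega$ is $t^{k+1}h(1/t)$. This has degree $k+1$, which gives (1). The Cohen–Macaulay property is used in a similar way in the sparse Nullstellensatz [So].

**Proposition 3.1.** *Let $\mathcal G$ be a finite nonempty set of nonzero polynomials, and let $P$ be the convex hull of all their exponents. Suppose that $(*)$ holds for all $w$ in an open set $U\subset\mathbb R^n$ and all $z$ with $\operatorname{val}z=w$. Then there are polynomials*
$$g_k=\sum_{G\in\mathcal G}q_{k,G}\,G\qquad(0\le k\le n),$$
*with the exponents of $q_{k,G}\in K[x]$ in $(k+1)P$, such that $U\cap T(g_0)\cap\dots\cap T(g_n)=\emptyset$.*

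*Proof.* For each exponent $\alpha$ occurring in $\mathcal G$, let $h(\alpha)$ be the least valuation of a coefficient of $x^\alpha$. Put
$$\varphi(w)=\min_\alpha\,(h(\alpha)+\alpha\cdot w)=\min_Gv_w(G).$$
Let $E_w$ be the set of $\alpha$ attaining this minimum, and let $F_w$ be its convex hull. The $F_w$ are the cells of a regular subdivision of $P$, and $F_w$ determines $E_w$. If $\hat h:P\to\mathbb R$ is the lower convex envelope of $h$, then
$$\hat h(a)+a\cdot w\ge\varphi(w),\quad\text{with equality exactly for }a\in F_w.\tag{2}$$

Call a cell *good* if it equals $F_w$ for some $w\in U$. We construct one polynomial for each good cell, and then add those belonging to cells of the same dimension.

**Step 1: the toric ring of a cell.** Let $F=F_w$ with $w\in U$, and put $k=\dim F$. Let $\Lambda\subset\mathbb Z^{n+1}$ be generated by the vectors $(\alpha,1)$ with $\alpha\in E_w$. The homomorphism
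$$\eta:\Lambda\to\mathbb R,\qquad\eta(\alpha,j)=j\varphi(w)-\alpha\cdot w,$$
takes the values $h(\alpha)$ on these generators. So it depends only on $F$, and its values lie in $\operatorname{val}K^*$. As $\Lambda$ is free, there is a homomorphism $\chi:\Lambda\to K^*$ with $\operatorname{val}\chi=\eta$.

Let $M=\Lambda\cap\operatorname{cone}(F\times\{1\})$. Let $R=\kappa[M]$, with basis $e(\alpha,j)$ graded by $j$. For $G=\sum a_\alpha x^\alpha$ in $\mathcal G$, put
$$\bar G=\sum_{\alpha\in E_w}\overline{a_\alpha/\chi(\alpha,1)}\;e(\alpha,1)\in R_1.$$

**Step 2: the $\bar G$ generate an ideal of finite colength.** If not, some $\kappa$-algebra homomorphism $\xi:R\to\kappa_L$ kills every $\bar G$ but not every monomial of positive degree. The monomials not killed by $\xi$ are those in the cone over a nonempty face $F'$ of $F$. So $\xi$ defines a character of the group $\Lambda'$ generated by their exponents.

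Since $U$ is open, a small perturbation $w'\in U$ of $w$ satisfies $E_{w'}=E_w\cap F'$. Choose $z\in(L^*)^n$ and $\lambda\in L^*$ with $\operatorname{val}z=w'$ and $\operatorname{val}\lambda=-\varphi(w')$.

For $(\alpha,j)\in\Lambda'$, the element $\chi(\alpha,j)z^\alpha\lambda^j$ has valuation zero. Indeed, this holds on $E_{w'}\times\{1\}$, which spans $\Lambda'\otimes\mathbb Q$. The residues of these elements form a second character of $\Lambda'$. Since $\kappa_L^*$ is divisible, the ratio of the two characters extends to $\mathbb Z^{n+1}$. After multiplying $\lambda$ and the $z_i$ by units, we may assume that the two characters agree.

Now $\lambda G(z)$ has residue $\xi(\bar G)=0$ for every $G$. So $\operatorname{val}G(z)>\varphi(w')$ for every $G$, contradicting $(*)$.

**Step 3: the polynomial of a cell.** The monoid $M$ has a relative interior point $(b,k+2)$. To obtain one, add the generators belonging to $k+1$ affinely independent points of $E_w$, counting one of them twice. By (1),
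$$e(b,k+2)=\sum_G\bar q_G\bar G\qquad\text{with }\bar q_G\in\omega_{k+1}.$$
Lift $\bar q_G$ to $q_G\in K[x]$ by lifting its nonzero coefficients to units and replacing $e(\alpha,k+1)$ by $\chi(\alpha,k+1)x^\alpha$. Put $f_F=\sum q_GG$.

For every $w$ with $F_w=F$, the term $\chi(b,k+2)x^b$ has weight $(k+2)\varphi(w)$, and
$$v_w\big(f_F-\chi(b,k+2)x^b\big)>(k+2)\varphi(w).\tag{3}$$
Moreover, each term of $q_G$ has exponent $(k+1)a$ with $a\in F^\circ$, and its coefficient has valuation $(k+1)\hat h(a)$. A different $k$-dimensional cell is disjoint from $F^\circ$. So (2) gives
$$v_w(f_F)>(k+2)\varphi(w)\qquad\text{if }\dim F_w=k\text{ and }F_w\ne F.\tag{4}$$

**Step 4: summation.** Let $g_k$ be the sum of the $f_F$ over all good cells of dimension $k$. Let $w\in U$ and $k=\dim F_w$. By (3) and (4), $g_k$ has a unique term of least weight at $w$. ∎

**Proof of Theorem A.** If $I$ is prime, apply Lemma 2.1 with $r=0$.

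If $I=(f_1,\dots,f_r)$ with $\deg f_i\le d$, apply it to the graph ideal
$$\mathfrak p=(y_1-f_1,\dots,y_r-f_r).$$
This is prime, and has degree at most $d^n$ by Bézout's theorem. Passing to a graph is in the spirit of Jelonek's proof of the effective Nullstellensatz [J].

In both cases $P\subset[0,D]^n$. Proposition 3.1 with $U=\mathbb R^n\setminus T(I)$ gives $g_0,\dots,g_n\in I$ that cut out $T(I)$, with exponents in $[0,(n+2)D]^n$.

Now let the valuation be trivial. Then $h=0$, so $\dim F_w=n$ is possible only for $w=0$. If $0\in T(I)$, then $g_n=0$ can be omitted. If $0\notin T(I)$, then some $g_k$ is a single term, and it alone cuts out $T(I)=\emptyset$. ∎

**Proposition 3.2.** *For $1\le c<n$ and $d\ge1$, there is a prime ideal of codimension $c$ and degree $D=d^c$, generated in degree $d$, with the following property. Every finite set that cuts out its tropical variety has an element of degree at least $D$ in $x_1$.*

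*Proof.* Put $u_1=x_1$, $u_{c+1}=x_{c+1}$, and $u_j=x_j-1$ for $2\le j\le c$. Let $I$ be generated by $u_{j+1}-u_j^d$ for $1\le j\le c$. Let $W$ be the coordinate plane of $w_1$ and $w_{c+1}$. Then $T(I)\cap W\cap\{w_1>0\}$ is the open ray spanned by $(1,D)$.

Given a finite set cutting out $T(I)$, choose $w$ on this ray so general that any two terms of a member which tie at $w$ tie along the whole ray. For some member $g$, the set $T(g)$ contains $w$ but no neighbourhood of $w$ in $W$. Hence two terms of $g$ of least weight at $w$ have different exponents in $(x_1,x_{c+1})$. Their difference is orthogonal to $(1,D)$, so its first entry is a nonzero multiple of $D$. ∎

A *circuit* of a linear space of polynomials is a nonzero element with minimal support, taken up to scaling.

**Corollary 3.3.** *Let $I=(f_1,\dots,f_r)$ with $\deg f_i\le d$. Let $V$ be the span of the polynomials $x^\alpha f_i$ of degree at most $(n^2+2n+d)d^n$. Then the circuits of $V$ form a tropical basis of $I$.*

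So linear algebra on one Macaulay matrix of singly exponential size yields a tropical basis.

*Proof.* In the notation of Lemma 2.1, $G=\hat G(x,0)-\hat G(x,f(x))$. Here $\hat G$ has total degree at most $nd^n$ in $x$ and at most $d^n$ in $y$. Thus $G=\sum h_if_i$ with $\deg(h_if_i)\le(n+d)d^n$. Also $\deg q_{k,G}\le(n+1)nd^n$. Hence every $g_k$ lies in $V$.

Let $w\notin T(I)$. Among the elements of $V$ with a unique term of least weight at $w$, choose $g$ with minimal support. Let $b$ be the exponent of that term. If $g$ is not a circuit, some nonzero $g'\in V$ has support in $\operatorname{supp}g\setminus\{b\}$. Among the coefficient ratios $g_\alpha/g'_\alpha$, choose $\lambda$ of largest valuation. Then $g-\lambda g'$ has smaller support and the same unique term of least weight, a contradiction.

So the circuits cut out $T(I)$. They span $V$, and therefore generate $I$. ∎

## 4. A tropical Eisenbud–Evans theorem

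Write $T=T(I)$. By Theorem A, we may fix a finite set $\mathcal F$ of nonzero polynomials that cuts it out. Let $\tilde I=I\,K[x^{\pm1}]$. Multiplication by a monomial does not change $T(g)$, so it is enough to find equations in $\tilde I$.

The next lemma is a form of Tevelev's lemma [Te, Gu].

**Lemma 4.1.** *Let $\sigma$ be a nonempty polyhedron defined by inequalities with rational linear parts. If $\sigma^\circ\cap T=\emptyset$, there is $f_\sigma\in\tilde I$ with $v_w(f_\sigma-1)>0$ for all $w\in\sigma^\circ$.*

*Proof.* Let $R$ be the ring of Laurent polynomials with $v_w\ge0$ on $\sigma^\circ$. Let $J$ be its ideal of elements with $v_w>0$ on $\sigma^\circ$. If the assertion fails, the image of $J$ in $R/(R\cap\tilde I)$ lies in a maximal ideal $\mathfrak q$.

A minimal prime of this quotient contained in $\mathfrak q$ is the contraction of a prime $\mathfrak p$ of the larger ring $K[x^{\pm1}]/\tilde I$. By Chevalley's extension theorem, the residue field of $\mathfrak p$ has a valuation $\nu$, of arbitrary rank, that is positive on the image of $J$.

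Each $g\in\mathcal F$ vanishes in this field, while its terms do not. So at least two of its terms have minimal $\nu$. Consider all ratios $\rho=t'/t$, where $t$ and $t'$ are terms of the same $g\in\mathcal F$ and $t$ has minimal $\nu$. They satisfy $\nu(\rho)\ge0$.

The polyhedron $\{w:v_w(\rho)\ge0\text{ for all }\rho\}$ lies in $T$, and so misses $\sigma^\circ$. By Motzkin's transposition theorem, some nonnegative combination of the affine functions $v_w(\rho)$ is negative on all of $\sigma^\circ$. All linear parts are rational, so Fourier–Motzkin elimination gives such a combination with integer coefficients.

The corresponding product $\mu$ of ratios has $\nu(\mu)\ge0$. But $\mu^{-1}\in J$, so $\nu(\mu)<0$, a contradiction. ∎

For the rest of this section assume $\operatorname{val}K^*\subset\mathbb Q$. Call a convex function $\Psi:\mathbb R^n\to\mathbb R$ *admissible* if its epigraph is a rational polyhedron. When the valuation is trivial, we also require the epigraph to be a cone with apex $0$. The *cells* of $\Psi$ are the projections of the nonempty proper faces of the epigraph. Their relative interiors partition $\mathbb R^n$.

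**Lemma 4.2.** *Let $\Psi$ be admissible. Let $\mathcal S$ be a set of cells of $\Psi$, all of the same dimension, whose relative interiors miss $T$. Then there is $g\in\tilde I$ such that $T(g)$ misses $\sigma^\circ$ for every $\sigma\in\mathcal S$.*

*Proof.* For $\sigma\in\mathcal S$, choose a rational affine function $a_\sigma\le\Psi$ that equals $\Psi$ exactly on $\sigma$. There are constants $\epsilon,C>0$ such that, for all $\sigma\in\mathcal S$ and all $w$,
$$\Psi(w)-a_\sigma(w)\ge\epsilon\operatorname{dist}(w,\sigma),\qquad v_w(f_\sigma)\ge-C\operatorname{dist}(w,\sigma).$$
The first inequality is Hoffman's error bound for systems of linear inequalities. The second holds because $w\mapsto v_w(f_\sigma)$ is Lipschitz and vanishes on $\sigma$.

Choose an integer $N>C/\epsilon$ so divisible that each $-Na_\sigma$ is the weight function of a term $t_\sigma$. Put $g=\sum t_\sigma f_\sigma$. For $w\in\sigma^\circ$ and $\sigma'\ne\sigma$ in $\mathcal S$,
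$$v_w(t_{\sigma'}f_{\sigma'})-v_w(t_\sigma)=N\big(\Psi(w)-a_{\sigma'}(w)\big)+v_w(f_{\sigma'})\ge(N\epsilon-C)\operatorname{dist}(w,\sigma')>0.$$
Thus $v_w(g-t_\sigma)>v_w(t_\sigma)$, and $w\notin T(g)$. ∎

**Proof of Theorem B(1).** If $T=\emptyset$, Lemma 4.1 with $\sigma=\mathbb R^n$ gives a single equation. Otherwise we construct a subdivision all of whose vertices lie in $T$. Start with
$$\Phi(w)=C\sum_i|w_i|-\sum_{g\in\mathcal F}v_w(g),$$
where $C$ is a positive integer. This function is admissible, its epigraph $E$ contains no line, and $T$ is a union of its cells.

Let $V_T$ be the set of vertices of $E$ above $T$. It is nonempty. Put
$$E'=\operatorname{conv}(V_T)+\operatorname{rec}(E)\subset E,$$
where $\operatorname{rec}(E)$ is the recession cone. This cone contains the upward ray and projects onto $\mathbb R^n$. Hence $E'$ is the epigraph of an admissible function $\Psi$.

A face of $E$ above a cell contained in $T$ lies in $E'$, and is therefore a face of $E'$. So $T$ is a union of cells of $\Psi$. Every vertex of $E'$ belongs to $V_T$.

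It follows that each cell of $\Psi$ not contained in $T$ has dimension between $1$ and $n$, and its relative interior misses $T$. Apply Lemma 4.2 once in each of these $n$ dimensions. ∎

**Proof of Theorem B(2).** Now $T$ is the support of a rational fan. Since $I$ is prime, a Laurent monomial $x^\alpha$ on $V(I)$ either is algebraic over $K$ or takes all but finitely many values in $L$. So $\alpha\cdot w$ either vanishes on $T$ or takes both signs there. Hence the convex cone generated by $T$ is a linear space $W$, of some dimension $b\ge1$.

Choose $C$ so large that $\Phi>0$ away from $0$. Then $T$ is a union of cones over faces of the polytope $Q=W\cap\{\Phi\le1\}$. Let $Q'$ be the convex hull of the vertices of $Q$ that lie in $T$. It is a neighbourhood of $0$ in $W$. As above, its face fan has a subfan with support $T$, and all its rays lie in $T$. The remaining cones have dimensions between $2$ and $b$.

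Let $p:\mathbb R^n\to W$ be a rational projection. Apply Lemma 4.2 to the gauge function of $Q'$ composed with $p$. This gives $b-1$ equations whose tropical hypersurfaces meet inside $p^{-1}(T)$.

Next apply Lemma 4.2 to $|\ell_1|,\dots,|\ell_{n-b}|$, where the $\ell_j$ are rational linear forms defining $W$. This gives $n-b$ equations whose tropical hypersurfaces meet inside $W$. Together, these $n-1$ equations cut out $T$. ∎

## 5. Lower bounds

In this section a *hypersurface* $H\subset\mathbb R^n$ is the set where the minimum of a finite list of real affine functions is attained at least twice. Its *regions* are the nonempty sets on which one given member of the list is the unique minimum. They are disjoint, open and convex, and they cover the complement of $H$.

Let $\Omega$ be an open ball. A set $A$ *needs $s$ hypersurfaces in $\Omega$* if no intersection of fewer than $s$ hypersurfaces agrees with $A$ in $\Omega$.

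Suppose that $H_1\cap\dots\cap H_s$ agrees with $A$ in $\Omega$. The regions of the $H_j$, intersected with $\Omega$, form a convex open cover of $\Omega\setminus A$. By the nerve theorem,
$$\Omega\setminus A\ \text{ is homotopy equivalent to the nerve }\mathcal N\text{ of this cover, and }\dim\mathcal N\le s-1.\tag{5}$$

### 5.1. From arrangements to prime ideals

**Lemma 5.1.** *Let the valuation be nontrivial. Let $A=A^1\cup\dots\cup A^N$ be a union of rational affine subspaces of $\mathbb R^n$, all of dimension $m\ge1$. If $A$ needs $s$ hypersurfaces in a ball $\Omega$, then there is a prime ideal $I$ of dimension $m$ with $\tau(I)\ge s$.*

*Proof.* Linear automorphisms of $\mathbb R^n$ preserve hypersurfaces and bounded sets. After a rational one, each $A^j$ is the graph over the first $m$ coordinates of an affine map with integer coefficients. Then scale all coordinates by a positive element of $\operatorname{val}K^*$. We obtain
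$$A^j=\{(w,v_w(t_{j,1}),\dots,v_w(t_{j,n-m})):w\in\mathbb R^m\}$$
for terms $t_{j,i}$ in $x_1,\dots,x_m$. It suffices to find a prime $I$ such that $T(I)$ agrees with $A$ above a given bounded set $\Omega_0\subset\mathbb R^m$.

Choose distinct $a_1,\dots,a_N\in K$, polynomials $\lambda_j\in K[u]$ with $\lambda_j(a_l)=\delta_{jl}$, and $\varepsilon\in K^*$. The ring
$$B=K[x_1^{\pm1},\dots,x_m^{\pm1},u]\Big/\Big(\prod_j(u-a_j)-\varepsilon x_1\Big)$$
is a localization of $K[u,x_2,\dots,x_m]$, so it is a domain. It is finite over $K[x^{\pm1}]$. Let $I$ be the kernel of
$$K[x_1,\dots,x_m,y_1,\dots,y_{n-m}]\to B,\qquad y_i\mapsto\sum_j\lambda_j(u)\,t_{j,i}(x).$$
Then $I$ is prime of dimension $m$. By finiteness, its zeros with $x\in(L^*)^m$ are exactly the images of the $L$-points of $B$.

Let $\operatorname{val}\varepsilon\to\infty$, and consider the roots $u$ of $\prod(u-a_j)=\varepsilon x_1$. Uniformly for $\operatorname{val}x\in\Omega_0$, each root approaches some $a_j$, and each $a_j$ is approached by a root. The valuations of the $t_{j,i}(x)$ stay bounded. So at a root close enough to $a_j$ we have $\operatorname{val}y_i=\operatorname{val}t_{j,i}(x)$ for all $i$. Hence $T(I)$ agrees with $A$ above $\Omega_0$ once $\operatorname{val}\varepsilon$ is large. ∎

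### 5.2. Proof of Theorem C(1)

If $c=n$, take the ideal of the point $(1,\dots,1)$. Its tropical variety is $\{0\}$, and (5) gives $\tau\ge n$. This also proves C(2) in dimension zero.

Let $c<n$ and $k=\lceil n/c\rceil\ge2$. We use an analogue of the arrangements with which Lyubeznik [Ly] obtained large local cohomological dimension. Cover $\{1,\dots,n\}$ by $c$-element sets $S_1,\dots,S_k$, and put
$$A=\bigcup_j\{w:w_i=0\text{ for all }i\in S_j\}.$$
Since $(k-1)c<n$, each $S_j$ has an element $i_j$ that lies in no other $S_l$.

The map $w\mapsto\big(\sum_{i\in S_j}|w_i|\big)_j$, normalized to have coordinate sum $1$, sends $A\setminus\{0\}$ to the boundary of the standard $(k-1)$-simplex. It has the section $t\mapsto\sum t_je_{i_j}$. Therefore $\tilde H^{k-2}(A\cap S^{n-1})\ne0$.

By Alexander duality, $\tilde H_{n-k}(S^{n-1}\setminus A)\ne0$. So by (5), $A$ needs $n-k+1$ hypersurfaces in the unit ball. Lemma 5.1 finishes the proof. ∎

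For example, take $n=6$ and $c=2$. The complement of $A$ is $(\mathbb R^2\setminus0)^3$, which has nonzero third homology. So three hypersurfaces cannot suffice, which already contradicts [HT].

### 5.3. Proof of Theorem C(2)

Here we use convexity as well as the topology of the complement. Let $m=n-c\in\{1,2\}$. Write $\mathbb R^n=\mathbb C^m\times\mathbb R^{c-m}$, with coordinates $(\zeta_1,\dots,\zeta_m,z)$. Put
$$\theta_i=\operatorname{Re}\zeta_i^2,\qquad\mu=(\operatorname{Im}\zeta_1^2,\dots,\operatorname{Im}\zeta_m^2,z)\in\mathbb R^c,\qquad A_0=\mu^{-1}(0).$$
Thus $A_0$ is a product of $m$ coordinate crosses.

Consider the four triangles in $\mathbb C$ whose vertices are $0$, one of $\pm1$, and one of $\pm\sqrt{-1}$. Let $\Pi$ consist of five rational points in the interior of each triangle, with no three of the twenty points collinear. Define
$$A_1=\Pi\times\mathbb Re_1\quad(m=1),\qquad A_1=\big((\Pi\times\mathbb C)\cup(\mathbb C\times\Pi)\big)\times\{0\}\quad(m=2).$$
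Then $A=A_0\cup A_1$ is a union of rational affine $m$-spaces, and $A_0\cap A_1=\emptyset$.

For $0\le\epsilon\le1$, put
$$B_\epsilon=\{|\theta_i|\le1\text{ for all }i,\ \|\mu\|\le\epsilon\}.$$
Let $\Omega$ be a ball containing the compact set $B_1$. By Lemma 5.1, it suffices to show that $A$ needs $n$ hypersurfaces in $\Omega$. Suppose instead that $H_1\cap\dots\cap H_s$ agrees with $A$ in $\Omega$, where $s=n-1$ and repetitions are allowed.

**Claim.** *Let $R$ be a nonempty intersection of regions, one from each of at least $s-1$ of the $H_j$. Then each $\theta_i$ omits one of the values $-1,0,1$ on $\bar R\cap B_0$.*

*Proof.* Suppose that $\theta_1$, say, takes all three values. The convex set
$$G=\bar R\cap\Omega\cap\{z=0\}$$
meets $A_0$, and $\zeta_1(G)$ contains one of the four triangles. For each of the five points $\pi\in\Pi$ in that triangle, the fibre $\{\zeta_1=\pi\}\cap\operatorname{aff}G$ has codimension two in $\operatorname{aff}G$ and meets $G^\circ$.

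We first find $g\in G^\circ$ near which $A\cap G$ is a union of one or two affine subspaces through $g$, of codimension two in $\operatorname{aff}G$. If $m=1$, or if $\zeta_2(G)$ is two-dimensional, any point of $G^\circ$ on one of the five fibres will do.

Otherwise $\zeta_2(G)$ lies on a line, so it contains at most two points $\pi'\in\Pi$. Each set $\{\zeta_2=\pi'\}\cap\operatorname{aff}G$ is a proper affine subspace, because $G$ meets $A_0$. Any three of the five fibres span $\operatorname{aff}G$, so such a subspace contains at most two of them. Hence some fibre is contained in none of these subspaces. Take $g\in G^\circ$ on that fibre and outside them.

Now suppose that $H_j$ contributes a region to $R$. One of its affine functions is minimal on all of $G$. Since $g\in A$, a second one ties with it at $g$. Their difference is nonnegative on $G$ and vanishes at a relative interior point, so it vanishes on $G$. Thus $G\subset H_j$.

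It follows that $A\cap G=H\cap G$ for a single hypersurface $H$. The complement of $A$ in a small ball around $g$ in $G$ is connected, so it lies in one region of $H$. By convexity $g$ lies in that region too. This contradicts $g\in A$. ∎

By the Claim and compactness, there are $\epsilon>0$ and numbers $a(R,i)\in(-1,1)$ such that, for every $R$ as in the Claim and every $i$,
$$\theta_i\ne a(R,i)\quad\text{on }\bar R\cap B_\epsilon.\tag{6}$$
We may also assume that $B=B_\epsilon$ misses $A_1$. Then $M=B\cap\{\|\mu\|=\epsilon\}$ is a compact subset of $U=\Omega\setminus A$.

**Step 1: perturbing the $\theta_i$.** Let $\rho_j(w)=\operatorname{dist}(w,H_j)$. Arrange these numbers as $\rho_{(1)}\le\dots\le\rho_{(s)}$, and put $\rho_{(0)}=0$. Let $\delta=\min_M\rho_{(s)}>0$. For $1\le i\le m$, consider the compact set
$$M_i=\{w\in M:\rho_{(i)}(w)-\rho_{(i-1)}(w)\ge\delta/s\}.$$

For $w\in M_i$, exactly $s-i+1\ge s-1$ indices $j$ satisfy $\rho_j(w)\ge\rho_{(i)}(w)$. The point $w$ lies in a region of each of these $H_j$. Let $R(w)$ be the intersection of those regions. It is locally constant on $M_i$.

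By Tietze's theorem, $w\mapsto a(R(w),i)$ extends to a continuous function $a_i:B\to(-1,1)$. Put $u_i=\theta_i-a_i$. By (6), $u_i$ has no zero on $M_i$.

**Step 2: $\mu$ is null-homotopic on $Z=M\cap\{u_1=\dots=u_m=0\}$.** The set $Z$ misses every $M_i$. So on $Z$ we have $\rho_{(m)}<m\delta/s\le\rho_{(s)}$. Therefore the weights
$$\max(\rho_j-\rho_{(m)},0)$$
are not all zero, and at most $s-m=c-1$ of them are nonzero. Place each nonzero weight on the region of $H_j$ containing the point, and normalize. This defines a continuous map from $Z$ to the $(c-2)$-skeleton of $\mathcal N$.

The same construction with the weights $\rho_j$ gives the homotopy equivalence $U\to\mathcal N$ of the nerve theorem. On $Z$ the two maps are linearly homotopic. Hence the inclusion $Z\to U$ factors, up to homotopy, through a complex of dimension at most $c-2$.

Now $\mu$ maps $U$ to $\mathbb R^c\setminus0$, which is $(c-2)$-connected. So $\mu|_Z$ is null-homotopic. By Borsuk's homotopy extension theorem, it extends to a continuous map $\tilde\mu:B\to\mathbb R^c\setminus0$.

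**Step 3: degree.** Let $O=\{|\theta_i|<1\text{ for all }i,\ \|\mu\|<\epsilon\}$. Up to the order of coordinates, $(\theta,\mu)$ is the map $(\zeta_1^2,\dots,\zeta_m^2,z)$. So its Brouwer degree at $0$ on $O$ is $\pm2^m$.

Consider the linear homotopies from $(\theta,\mu)$ to $(u,\mu)$ and from $(u,\mu)$ to $(u,\tilde\mu)$. Neither has a zero on $\partial O$:

- Where $|\theta_i|=1$, the $i$-th component stays nonzero, because $|a_i|<1$.
- On $M$, the first homotopy has $\mu\ne0$.
- On $M$, a zero of the second homotopy would lie in $Z$, where $\tilde\mu=\mu\ne0$.

Thus $(u,\tilde\mu)$ has nonzero degree. But it has no zero at all, a contradiction. ∎

### 5.4. Proof of Theorem C(3)

Take the surface example in $c+2$ variables and adjoin $n-c-2$ free variables. Its tropical variety becomes a cylinder. Hypersurfaces cutting out the cylinder restrict to hypersurfaces cutting out the tropical surface in $\mathbb R^{c+2}$. By §§5.1 and 5.3, there are at least $c+2$ of them. ∎

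**Remark 5.2 (constant coefficients).** The lower bounds persist for trivial valuations, with one more variable. Let $K=k(t)$ with the $t$-adic valuation, and let $I\subset K[x]$ be prime. Then $I'=I\cap k[t,x]$ is prime of the same codimension. An element of $k[t,x]$ has a unique term of least weight at $(1,w)$ exactly when it has one at $w$ as an element of $K[x]$. Hence $\tau(I')\ge\tau(I)$. In particular, Theorem B(2) is sharp in dimensions one, two and three when the codimension is at least two.

## 6. What remains open

Suppose that the valuation is nontrivial with values in $\mathbb Q$, and that $c\ge2$. The largest value of $\tau$ on primes of codimension $c$ equals $n$ when $n-c\le2$. For $n-c\ge3$, we have shown only that it lies between $\max(c+2,\ n+1-\lceil n/c\rceil)$ and $n$.

The proof of Theorem B gives no degree bound. For value groups of rational rank greater than one, our upper bound on $\tau$ is the $n+1$ of Theorem A.
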